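# T-odd quark-gluon-quark correlations in the diquark model to all orders in rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the eight time-reversal-odd interaction-dependent twist-3 quark distributions in the spectator model with the gauge links retained, summing any number of Abelian rescatterings on the diquark. The results cover scalar and axial-vector diquarks and a general class of form factors, and they take closed form for the dipole. The reported failure of the equation-of-motion relations is traced to a single vertex term, which we calculate. With this term the relations hold at every order. Without it they fail for every form factor in the class that gives a nonzero Sivers function. The logarithmic divergences of the point-like vertex sum to a bounded phase.

## 1. Introduction

Several azimuthal asymmetries in semi-inclusive deep inelastic scattering (SIDIS) and in the Drell-Yan process start at order $1/Q$. They involve twist-3 transverse momentum dependent distributions (TMDs), which the quark equation of motion (EOM) splits into a twist-2 part and a quark-gluon-quark correlation [1,2]. These correlations are now the building blocks of factorization at subleading power [3,4]. Their time-reversal-odd (T-odd) components are poorly known, and light-front calculations with a dynamical gluon have addressed the T-even ones [5].

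Lu and Schmidt [6] calculated the eight T-odd quark-gluon-quark TMDs for a scalar diquark, at lowest order and without gauge links. They found that the EOM relations fail, and attributed this to the model and to the lowest-order truncation. They also met divergences for a point-like vertex, like those of Ref. [7]. Two of these functions were later discussed for an axial-vector diquark, again at lowest order [8]. The T-odd twist-3 quark-quark TMDs are available for both diquarks with one exchanged gluon [9–11].

In this letter we sum the rescattering series for both sets of functions and both diquarks, and we determine exactly how the two sets are related. We use the known fact that rescattering produces an eikonal phase in transverse position space. At leading twist this idea underlies Refs. [12–15]. What is new here is its application to the field-strength insertion and to the bad components of the quark field, and the results that follow.

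## 2. Interaction-dependent T-odd distributions with multiple rescattering

We work in an Abelian theory in Feynman gauge, with quark and diquark charges $e_q$, $e_s$ and $D^\mu=\partial^\mu+ie_qA^\mu$. The quark-gluon-quark correlator [2,6] is

$$
\tilde\Phi^\alpha_{A,ij}=\int\frac{d\xi^-d^2\xi}{(2\pi)^3}e^{ip\cdot\xi}\langle P,S|\bar\psi_j(0)W^\dagger(0)\,\mathcal F^\alpha(\xi)W(\xi)\psi_i(\xi)|P,S\rangle\Big|_{\xi^+=0},
\tag{1}
$$

$$
W(\xi)=\exp\Big[-ie_q\int_{\xi^-}^{\pm\infty}d\zeta^-A^+\Big],\qquad
\mathcal F^\alpha(\xi)=-e_q\int_{\pm\infty}^{\xi^-}d\zeta^-F^{+\alpha}.
\tag{2}
$$

Here $p^+=xP^+$ with $0<x<1$, and the upper (lower) sign refers to SIDIS (Drell-Yan). Omitting $\mathcal F^\alpha$ gives the quark-quark correlator $\Phi$.

For transverse vectors we use Euclidean notation, with $\epsilon^{12}=1$ and

$$
p_T=|\vec p\,|,\quad \vec a\times\vec b=\epsilon^{ij}a^ib^j,\quad \bar p^i=\epsilon^{ij}p^j,\quad Q^{ij}=p^ip^j-\tfrac12p_T^2\delta^{ij}.
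$$

The interaction-dependent TMDs are defined by [1]

$$
\begin{aligned}
\frac{\mathrm{Tr}[\tilde\Phi_{A\alpha}\sigma^{\alpha+}]}{2Mx}&=\tilde h+i\tilde e+\frac{\vec p\times\vec S}{M}(\tilde h_T^\perp-i\tilde e_T^\perp),\\
\frac{\mathrm{Tr}[\tilde\Phi_{A\alpha}i\sigma^{\alpha+}\gamma_5]}{2Mx}&=S_L(\tilde h_L+i\tilde e_L)+\frac{\vec p\cdot\vec S}{M}(\tilde h_T+i\tilde e_T),\\
\frac{\mathrm{Tr}[\tilde\Phi_{A\rho}(g_T^{i\rho}+i\epsilon_T^{i\rho}\gamma_5)\gamma^+]}{2Mx}&=\frac{p^i}{M}(\tilde f^\perp-i\tilde g^\perp)+\epsilon^{ij}S^j(\tilde f_T+i\tilde g_T)\\
&\quad+S_L\frac{\bar p^i}{M}(\tilde f_L^\perp+i\tilde g_L^\perp)-\frac{Q^{ij}\epsilon^{jk}S^k}{M^2}(\tilde f_T^\perp+i\tilde g_T^\perp).
\end{aligned}
\tag{3}
$$

The T-odd ones are $\tilde h,\tilde e_L,\tilde e_T,\tilde e_T^\perp,\tilde g^\perp,\tilde f_L^\perp,\tilde f_T$ and $\tilde f_T^\perp$.

In the spectator model [16,17] the intermediate state is one on-shell diquark $X$. Let $M$, $m$ and $m_s$ be the nucleon, quark and diquark masses, and set

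$$
y=\frac1{1-x},\qquad \mu=m+xM,\qquad \mathcal N=\frac{y}{16\pi^3}.
$$

With $\mathcal M=\langle X|W\psi|P,S\rangle$ and $\mathcal G^\alpha=\langle X|\mathcal F^\alpha W\psi|P,S\rangle$ we have

$$
\Phi=\frac{\mathcal N}{P^+}\mathcal M\bar{\mathcal M},\qquad
\tilde\Phi_A^\alpha=\frac{\mathcal N}{P^+}\mathcal G^\alpha\bar{\mathcal M},
\tag{4}
$$

summed over diquark polarizations. Up to a constant phase, the tree amplitude is

$$
\mathcal M_0=w(p^2)(\gamma\cdot p+m)V,\qquad w(p^2)=\frac{\lambda(p^2)}{p^2-m^2}.
\tag{5}
$$

For a scalar diquark, $V$ is the nucleon spinor $U$. For an axial-vector diquark, $V=\gamma_5\,\gamma\cdot\varepsilon_j\,U/\sqrt2$. As in Refs. [9,10,17], it has the two light-cone transverse polarizations $\varepsilon_j^+=0$, $\varepsilon_j^i=\delta^{ij}$, $\varepsilon_j^-=-yp^j/P^+$.

We allow any nonzero real rational $w$ that falls at least as $1/p^4$ and whose poles lie at $p^2=\Lambda^2-i0$ with $\Lambda>0$ and $\Lambda+m_s>M$. This includes the dipole form factor of Ref. [6] and the monopole of Ref. [7]. On the diquark mass shell,

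$$
p^2-\Lambda^2=-y(p_T^2+L),\qquad L=(1-x)\Lambda^2+xm_s^2-x(1-x)M^2>0 .
\tag{6}
$$

We write $L_m$ for $L$ at $\Lambda=m$, and define $\phi$ by $w=\int d^2b\,e^{-i\vec p\cdot\vec b}\phi(b)$. The function $\phi$ is a finite combination of terms $b^nK_n(\sqrt L\,b)$. It is bounded, decays exponentially, and has $\phi'=O(b\ln b)$ at the origin.

Next we specify which diagrams are summed. The line integrals in Eq. (2) split as

$$
\int_{\xi^-}^{\pm\infty}d\zeta^-=\frac12\int d\zeta^-\,\mathrm{sgn}(\zeta^--\xi^-)\pm\frac12\int d\zeta^- .
$$

The first term is the principal value. It is the same for both processes, so it gives no T-odd contribution at order $e_qe_s$. The second is the gluonic pole, which is the term kept in one-gluon spectator calculations. We keep it for every exchanged photon:

$$
W\to e^{\pm i\Theta},\qquad \mathcal F^i\to\mp\nabla_i\Theta,\qquad
\Theta(\vec\xi\,)=-\frac{e_q}{2}\int_{-\infty}^{\infty}d\zeta^-A^+ .
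\tag{7}
$$

We sum all ladder and crossed-ladder diagrams in which these photons end on the diquark. Below, "all orders" refers to this series. Principal-value terms, real radiation and other loops are omitted. We take the upper sign.

The factor $e^{i\Theta}$ is a classical source, and its self-contractions vanish because $g^{++}=0$. By Wick's theorem, the series describes a diquark moving in the field

$$
A^-_{\rm cl}(r)=\frac{e_q}{4\pi}\,\delta(r^+)K_0(m_\gamma b),\qquad \vec b=\vec\xi-\vec r,
$$

where $m_\gamma$ is an infrared regulator. Since $\varepsilon_j^+=0$ and $\varepsilon_j(k)\cdot\varepsilon_{j'}(k')=-\delta_{jj'}$, each axial-vector polarization scatters as a scalar does. At fixed $k^+$ the wave equation of the diquark is

$$
i\frac{\partial\varphi}{\partial r^+}=\Big[\frac{m_s^2-\nabla^2}{2k^+}+e_sA^-_{\rm cl}\Big]\varphi .
$$

Give the delta function a finite width. As the width shrinks, the kinetic term drops out inside the field. Crossing the field therefore multiplies $\varphi$ by $e^{i\chi}$, where

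$$
\chi(b)=-\eta K_0(m_\gamma b)\;\longrightarrow\;\eta\ln b+\text{const},\qquad \eta=\frac{e_qe_s}{4\pi}.
\tag{8}
$$

The constant cancels in Eq. (4).

It remains to check that the diquark crosses the whole field. The amplitude (5), including its bad components, is analytic in the upper half of the $p^-$ plane and falls at least as $1/p^-$. Its Fourier transform in the production time $r^+$ is thus supported at $r^+\le0$ and has no $\delta(r^+)$ term. Production inside the field does not contribute at zero width, and the wave arriving at $r^+=0$ is the on-shell tree amplitude. Hence all four spinor components obey

$$
\mathcal M=\mathcal E[\mathcal M_0],\qquad
\mathcal E[f](\vec p\,)=\int d^2b\,e^{-i\vec p\cdot\vec b}\,b^{i\eta}f(\vec b\,),
\tag{9}
$$

where $f(\vec b\,)$ is the Fourier transform of $f(\vec p\,)$. The map $\mathcal E$ is unitary.

The insertion $-\nabla_i\Theta\,e^{i\Theta}=i\nabla_ie^{i\Theta}$ differentiates only the position of the source. It gives

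$$
\mathcal G^i=-\int d^2b\,e^{-i\vec p\cdot\vec b}\,b^{i\eta}\,\frac{\eta b^i}{b^2}\,\mathcal M_0(\vec b\,).
\tag{10}
$$

The traces (3) involve only good components, $\psi_+=\frac12\gamma^-\gamma^+\psi$. On this two-dimensional space we represent $\gamma_5=\sigma^3$ and $\gamma^i\gamma_5=\sigma^i$. Then $\gamma_\alpha p_T^\alpha=iT$ with $T=\vec p\times\vec\sigma$, and

$$
\begin{gathered}
T^2=p_T^2,\qquad \sigma^3T=-T\sigma^3=-i\vec p\cdot\vec\sigma,\\
iT\sigma^i=p^i\sigma^3-i\bar p^i\equiv Y^i,\qquad T\sigma^iT=-2Q^{ij}\sigma^j .
\end{gathered}
\tag{11}
$$

The nucleon spinor satisfies $U_-=M\gamma^+U_+/(2P^+)$ and $\bar U\gamma^+OU_+=2P^+\langle O\rangle$, with $\langle1\rangle=1$, $\langle\sigma^i\rangle=S^i$ and $\langle\sigma^3\rangle=S_L$.

Define $2\times2$ matrices by $\mathcal M_+=\mathsf AU_+$ and $-\gamma_\alpha\mathcal G^\alpha_+=\mathsf GU_+$. The Dirac structures in Eq. (3) equal $-i\gamma^+\gamma^\alpha$, $-\gamma^+\gamma_5\gamma^\alpha$ and $\gamma^+\gamma^i\gamma^\rho$. The three left-hand sides are therefore $\mathcal N\langle\mathsf A^\dagger\Sigma\mathsf G\rangle/(Mx)$, with $\Sigma=i$, $\sigma^3$ and $i\epsilon^{ij}\sigma^j$. Equivalently,

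$$
\begin{aligned}
\tfrac{\mathcal N}{x}\mathsf A^\dagger\mathsf G&=M(\tilde e-i\tilde h)-i(\tilde h_T^\perp-i\tilde e_T^\perp)T,\\
\tfrac{\mathcal N}{x}\mathsf A^\dagger\sigma^3\mathsf G&=M(\tilde h_L+i\tilde e_L)\sigma^3+(\tilde h_T+i\tilde e_T)\,\vec p\cdot\vec\sigma,\\
\tfrac{\mathcal N}{x}\mathsf A^\dagger\sigma^i\mathsf G&=M(\tilde g_T-i\tilde f_T)\sigma^i+(\tilde g_T^\perp-i\tilde f_T^\perp)\frac{Q^{ij}\sigma^j}{M}\\
&\quad+i(\tilde f^\perp-i\tilde g^\perp)\bar p^i+(\tilde g_L^\perp-i\tilde f_L^\perp)p^i\sigma^3 .
\end{aligned}
\tag{12}
$$

The good part of Eq. (5) is $w[(m+iT)V_++p^+\gamma^-V_-]$. For the axial-vector diquark,

$$
\sqrt2\,V_+=\sigma^jU_+,\qquad \sqrt2\,V_-=\frac{\gamma^+}{2P^+}(M\sigma^j+2yp^j\sigma^3)U_+ .
$$

The scalar and axial-vector tree matrices are thus

$$
\mathsf A_0=w(\mu+iT),\qquad
\mathsf A_0^j=\frac{w}{\sqrt2}(\mu\sigma^j+Z^j),\quad Z^j=Y^j+2xy\,p^j\sigma^3 .
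\tag{13}
$$

In position space, $w\to\phi$ and $p^jw\to-i\nabla_j\phi$. The angular integrations in Eqs. (9) and (10) leave five functions:

$$
\begin{gathered}
u_0=2\pi\!\int_0^\infty\! db\,b^{1+i\eta}J_0\,\phi,\qquad
u_1=-\frac{2\pi}{p_T}\!\int_0^\infty\! db\,b^{1+i\eta}J_1\,\phi',\\
d_0=2\pi i\eta\!\int_0^\infty\! db\,b^{i\eta}J_0\,\phi',\qquad
d_1=-\frac{2\pi i\eta}{p_T}\!\int_0^\infty\! db\,b^{i\eta}J_1\,\phi,\\
d_2=-\frac{2\pi i\eta}{p_T^2}\!\int_0^\infty\! db\,b^{i\eta}J_2\,\phi',
\end{gathered}
\tag{14}
$$

with $J_n=J_n(p_Tb)$. Specifically, $\mathcal E[w]=u_0$ and $\mathcal E[p^jw]=p^ju_1$. With the extra factor $\eta b^i/b^2$, these two transforms become $p^id_1$ and $-\frac12\delta^{ij}d_0-Q^{ij}d_2$.

So $\mathsf G$ follows from the polynomial $iT\mathsf A_0/w$ by replacing $p^i\to p^id_1$ in the linear terms, $p_T^2\to-d_0$ and $Q^{ij}\to-Q^{ij}d_2$. By Eq. (11), this polynomial is $i\mu T-p_T^2$ for the scalar diquark and $(\mu Y^j-yp_T^2\sigma^j-2xyQ^{jk}\sigma^k)/\sqrt2$ for the axial-vector one. We obtain

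$$
\begin{aligned}
\mathsf A&=\mu u_0+iu_1T,&\mathsf G&=d_0+i\mu d_1T,\\
\sqrt2\,\mathsf A^j&=\mu u_0\sigma^j+u_1Z^j,\qquad&\sqrt2\,\mathsf G^j&=yd_0\sigma^j+\mu d_1Y^j+2xy\,d_2Q^{jk}\sigma^k .
\end{aligned}
\tag{15}
$$

For the scalar diquark, Eqs. (11), (12) and (15) give, to all orders,

$$
\begin{aligned}
x(\tilde e-i\tilde h)&=\frac{\mathcal N\mu}{M}(u_0^*d_0+p_T^2u_1^*d_1),\\
x(\tilde h_L+i\tilde e_L)&=\frac{\mathcal N\mu}{M}(u_0^*d_0-p_T^2u_1^*d_1),\\
x(\tilde g_T-i\tilde f_T)&=\frac{\mathcal N\mu}{M}\,u_0^*d_0,\\
x(\tilde g_T^\perp-i\tilde f_T^\perp)&=-2\mathcal NM\mu\,u_1^*d_1,\\
x(\tilde f^\perp-i\tilde g^\perp)=x(\tilde h_T^\perp-i\tilde e_T^\perp)&=\mathcal N(u_1^*d_0-\mu^2u_0^*d_1),\\
x(\tilde h_T+i\tilde e_T)=-x(\tilde g_L^\perp-i\tilde f_L^\perp)&=\mathcal N(u_1^*d_0+\mu^2u_0^*d_1).
\end{aligned}
\tag{16}
$$

The axial-vector case needs the following sums over $j$.

| | $\Sigma=1$ | $\Sigma=\sigma^3$ | $\Sigma=\sigma^i$ |
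|---|---|---|---|
| $\sigma^j\Sigma\sigma^j$ | $2$ | $-2\sigma^3$ | $0$ |
| $\sigma^j\Sigma Y^j$ | $0$ | $0$ | $2Y^i$ |
| $\sigma^j\Sigma Q^{jk}\sigma^k$ | $0$ | $0$ | $2Q^{ik}\sigma^k$ |
| $Z^{j\dagger}\Sigma\sigma^j$ | $2ixyT$ | $2xy\,\vec p\cdot\vec\sigma$ | $2yY^{i\dagger}$ |
| $Z^{j\dagger}\Sigma Y^j$ | $2yp_T^2$ | $2yp_T^2\sigma^3$ | $-2xyp_T^2\sigma^i$ |
| $Z^{j\dagger}\Sigma Q^{jk}\sigma^k$ | $iyp_T^2T$ | $yp_T^2\,\vec p\cdot\vec\sigma$ | $xyp_T^2Y^{i\dagger}$ |

They lead to

$$
\begin{aligned}
x(\tilde e-i\tilde h)&=\frac{\mathcal Ny\mu}{M}(u_0^*d_0+p_T^2u_1^*d_1),\\
x(\tilde h_L+i\tilde e_L)&=-\frac{\mathcal Ny\mu}{M}(u_0^*d_0-p_T^2u_1^*d_1),\\
x(\tilde g_T-i\tilde f_T)&=-\frac{\mathcal Nxy\mu}{M}\,p_T^2u_1^*d_1,\\
x(\tilde g_T^\perp-i\tilde f_T^\perp)&=2\mathcal NxyM\mu\,u_0^*d_2,\\
x(\tilde f^\perp-i\tilde g^\perp)&=\mathcal N\big[y^2u_1^*(d_0+x^2p_T^2d_2)-\mu^2u_0^*d_1\big],\\
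x(\tilde g_L^\perp-i\tilde f_L^\perp)&=\mathcal N\big[y^2u_1^*(d_0+x^2p_T^2d_2)+\mu^2u_0^*d_1\big],\\
x(\tilde h_T+i\tilde e_T)=-x(\tilde h_T^\perp-i\tilde e_T^\perp)&=\mathcal Nxy^2\,u_1^*(d_0+p_T^2d_2).
\end{aligned}
\tag{17}
$$

The imaginary parts of Eqs. (16) and (17) are the eight T-odd distributions.

The integrals (14) can be done in closed form. Put $\nu=i\eta/2$, $z=p_T^2/L$ and

$$
H_{kln}=\frac{\Gamma(k+\nu)\Gamma(l+\nu)}{\Gamma(n)}\,{}_2F_1(k+\nu,l+\nu;n;-z).
$$

When $k+\nu$ and $l+\nu$ have positive real parts, formula 6.576.3 of Ref. [18] reads

$$
\int_0^\infty db\,b^{k+l-n+2\nu}J_{n-1}(p_Tb)K_{k-l}(\sqrt L\,b)=\frac{2^{k+l-n-1}p_T^{\,n-1}}{L^{(k+l)/2}}\Big(\frac4L\Big)^{\nu}H_{kln}.
\tag{18}
$$

For the dipole, $w=N/(p^2-\Lambda^2)^2$. With $C=N(1-x)^2$ one has $\phi=CbK_1(\sqrt Lb)/(4\pi\sqrt L)$ and $\phi'=-CbK_0(\sqrt Lb)/(4\pi)$. Dropping the common phase $(4/L)^\nu$, we find

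$$
\begin{gathered}
u_0=\frac{C}{L^2}H_{211},\qquad u_1=\frac{C}{L^2}H_{222},\\
d_0=-\frac{\nu C}{L}H_{111},\qquad d_1=-\frac{\nu C}{L^2}H_{212},\qquad d_2=\frac{\nu C}{L^2}H_{223}.
\end{gathered}
\tag{19}
$$

Four remarks follow from these expressions.

**(i)** The Drell-Yan functions are obtained by $\eta\to-\eta$, which conjugates every function in Eq. (14). The eight T-odd TMDs thus change sign at every order, and contain only odd powers of $\eta$.

**(ii)** At first order, Eq. (19) gives $\mathcal Nu_{0,1}^*\,(d_0,d_1,d_2)=iB\,(-L,-1,\ell)$, where

$$
B=\frac{\eta N^2(1-x)^3}{32\pi^3L(L+p_T^2)^3},\qquad \ell=\frac{(1+z)\ln(1+z)-z}{z^2}.
\tag{20}
$$

In units of $B$, the one-gluon distributions are as follows.

| | scalar | axial-vector |
|---|---|---|
| $x\tilde h$ | $\mu(L+p_T^2)/M$ | $y\mu(L+p_T^2)/M$ |
| $x\tilde e_L$ | $-\mu(L-p_T^2)/M$ | $y\mu(L-p_T^2)/M$ |
| $x\tilde f_T$ | $\mu L/M$ | $-xy\mu p_T^2/M$ |
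| $x\tilde f_T^\perp$ | $-2M\mu$ | $-2xyM\mu\ell$ |
| $x\tilde g^\perp$ | $L-\mu^2$ | $y^2(L-x^2p_T^2\ell)-\mu^2$ |
| $x\tilde f_L^\perp$ | $-L-\mu^2$ | $y^2(L-x^2p_T^2\ell)+\mu^2$ |
| $x\tilde e_T^\perp$ | $L-\mu^2$ | $-xy^2(L-p_T^2\ell)$ |
| $x\tilde e_T$ | $-L-\mu^2$ | $-xy^2(L-p_T^2\ell)$ |

The first four scalar entries agree with the arXiv version of Ref. [6] up to a common sign. Ours is the sign required by the sum rules (32) below.

The last four differ from that reference. For a spin-0 spectator, parity and rotations about the collision axis force $\mathsf A$ and $\mathsf G$ to be combinations of $1$ and $T$. Equation (12) then implies $\tilde g^\perp=\tilde e_T^\perp$ and $\tilde f_L^\perp=\tilde e_T$, whatever the dynamics. The expressions of Ref. [6] do not obey these equalities.

**(iii)** At $p_T=0$, Eq. (19) shows that the scalar $\tilde h$, $\tilde e_L$ and $\tilde f_T$ equal their one-gluon values times

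$$
|\Gamma(1+\nu)|^4=\Big[\frac{\pi\eta/2}{\sinh(\pi\eta/2)}\Big]^2 .
$$

With the customary model replacement $\eta\to-C_F\alpha_s$, this factor is about $0.88$ for $\alpha_s=0.3$ and $0.27$ for $\alpha_s=1$.

**(iv)** To approach the point-like vertex, take $\lambda=\lambda_0(\Lambda^2-m^2)/(\Lambda^2-p^2)$. Then

$$
\phi=-\frac{\lambda_0(1-x)}{2\pi}\big[K_0(\sqrt{L_m}\,b)-K_0(\sqrt L\,b)\big].
$$

By Eq. (18), a term $K_0(\sqrt Lb)/2\pi$ in $\phi$ contributes

$$
(u_0,u_1,d_1,d_2)=\frac{(4/L)^\nu}{L}(H_{111},H_{212},-\nu H_{112},\nu H_{213}),\qquad d_0=-\nu\Big(\frac4L\Big)^\nu H_{101}.
$$

For $d_0$ we evaluate each term at $\mathrm{Re}\,\nu>0$ and continue their difference, whose integral converges at $\mathrm{Re}\,\nu=0$. As $\Lambda\to\infty$ at fixed $x$ and $p_T$, the first four functions have finite limits, while

$$
d_0=\lambda_0(1-x)\Gamma(1+\nu)^2\Big[\Big(\frac4{L_m}\Big)^\nu{}_2F_1\Big(1+\nu,\nu;1;-\frac{p_T^2}{L_m}\Big)-\Big(\frac4L\Big)^\nu\Big]+o(1).
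\tag{21}
$$

The first-order term is $\lambda_0(1-x)\nu\ln[L/(p_T^2+L_m)]$, which diverges logarithmically. In the full expression the cutoff enters only through the phase $\Lambda^{-i\eta}$. All distributions therefore stay bounded as the cutoff is removed. Those containing $d_0$ do not converge in general, but become periodic in $\ln\Lambda$.

## 3. Interaction-independent T-odd distributions and the equation of motion

The twist-3 part of $\Phi$ contains one bad component, which we write as $\mathcal M_-=\gamma^+\mathsf RU_+/(2P^+)$. For a twist-3 Dirac matrix $\Gamma$, define $\Sigma$ by $\Gamma\gamma^+=\gamma^+\Sigma$. Equation (4) then gives

$$
\Phi^{[\Gamma]}\equiv\tfrac12\mathrm{Tr}[\Phi\Gamma]=\frac{\mathcal N}{P^+}\,\mathrm{Re}\,\langle\mathsf A^\dagger\Sigma\mathsf R\rangle .
$$

The matrices $\Sigma$ and the standard parametrization [1] are:

| $\Gamma$ | $\Sigma$ | $P^+\Phi^{[\Gamma]}$ |
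|---|---|---|
| $1$ | $1$ | $Me-(\vec p\times\vec S)\,e_T^\perp$ |
| $i\sigma^{12}\gamma_5$ | $-i$ | $-Mh-(\vec p\times\vec S)\,h_T^\perp$ |
| $i\sigma^{+-}\gamma_5$ | $\sigma^3$ | $MS_Lh_L+(\vec p\cdot\vec S)\,h_T$ |
| $i\gamma_5$ | $-i\sigma^3$ | $MS_Le_L+(\vec p\cdot\vec S)\,e_T$ |
| $\gamma^i\gamma_5$ | $\sigma^i$ | $MS^ig_T+Q^{ij}S^jg_T^\perp/M+S_Lp^ig_L^\perp+\bar p^ig^\perp$ |
| $\gamma^i$ | $i\epsilon^{ij}\sigma^j$ | $M\epsilon^{ij}S^jf_T-Q^{ij}\epsilon^{jk}S^kf_T^\perp/M+S_L\bar p^if_L^\perp+p^if^\perp$ |

Thus the functions without a tilde are given by Eq. (12) with $\mathsf G\to x\mathsf R$.

The twist-2 T-odd functions follow from $\mathcal N\mathsf A^\dagger\mathsf A=f_1-Tf_{1T}^\perp/M$ and from the spin-independent part $\bar p^ih_1^\perp/M$ of $\mathcal N\mathsf A^\dagger\sigma^i\mathsf A$. With $s=2\mathcal NM\mu\,\mathrm{Im}(u_0^*u_1)$, they are

$$
f_{1T}^\perp=h_1^\perp=s\quad\text{(scalar)},\qquad f_{1T}^\perp=-xys,\quad h_1^\perp=ys\quad\text{(axial-vector)}.
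\tag{22}
$$

To find $\mathsf R$, multiply $(\gamma\cdot p-m)\mathcal M_0=\lambda V$ by $\gamma^+$. This yields

$$
x\mathsf R_0=(m-iT)\mathsf A_0+\lambda\mathsf V,
$$

with $\mathsf V=1$ for the scalar diquark and $\mathsf V=\sigma^j/\sqrt2$ for the axial-vector one. Next integrate Eq. (10) by parts. There is no boundary term at $b=0$, because $\mathsf A_0(\vec b\,)$ is bounded. The result is

$$
\mathsf G=iT\mathsf A-\mathcal E[iT\mathsf A_0],
$$

and in the same way $d_1=u_0-u_1$. Since $\mathsf R=\mathcal E[\mathsf R_0]$ by Eq. (9), we arrive at

$$
x\mathsf R=(m-iT)\mathsf A+\mathsf G+v\,\mathsf V,\qquad v=\mathcal E[\lambda].
\tag{23}
$$

The last term has a simple origin. The Dirac equation of the model has the nucleon-quark-diquark interaction as a source, and the diquark emitted by this source also rescatters.

Denote by a hat the functions obtained from Eq. (12) with $\mathsf G\to v\mathsf V$. They follow from Eq. (16) by $d_0\to v$, and from Eq. (17) by $d_0\to(1-x)v$, with $d_{1,2}\to0$ in both. In terms of $I_n=\mathcal N\,\mathrm{Im}(u_n^*v)$, the T-odd ones for the scalar diquark are

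$$
x\hat h=x\hat f_T=-x\hat e_L=-\frac{\mu I_0}{M},\qquad
x\hat g^\perp=x\hat e_T^\perp=-x\hat e_T=-x\hat f_L^\perp=-I_1,\qquad \hat f_T^\perp=0,
\tag{24}
$$

and for the axial-vector diquark

$$
x\hat h=x\hat e_L=-\frac{\mu I_0}{M},\qquad x\hat g^\perp=x\hat f_L^\perp=-yI_1,\qquad \hat e_T=\hat e_T^\perp=yI_1,\qquad \hat f_T=\hat f_T^\perp=0 .
\tag{25}
$$

The first term of Eq. (23) reduces to twist-2 functions, because for $\Sigma=1,\sigma^3,\sigma^i$ the product $\Sigma(m-iT)$ equals

$$
m+i\bar p^j\sigma^j,\qquad m\sigma^3-\vec p\cdot\vec\sigma,\qquad m\sigma^i+p^i\sigma^3+i\bar p^i .
$$

Projecting Eq. (23) with Eq. (12) gives, for both diquarks and to all orders,

$$
\begin{aligned}
xe_L&=x(\tilde e_L+\hat e_L),& xe_T&=x(\tilde e_T+\hat e_T),\\
xf_L^\perp&=x(\tilde f_L^\perp+\hat f_L^\perp),& xf_T^\perp&=x(\tilde f_T^\perp+\hat f_T^\perp)+f_{1T}^\perp,\\
xe_T^\perp&=x(\tilde e_T^\perp+\hat e_T^\perp)+\frac mMf_{1T}^\perp,& xg^\perp&=x(\tilde g^\perp+\hat g^\perp)+\frac mMh_1^\perp,\\
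xf_T&=x(\tilde f_T+\hat f_T)-\frac{p_T^2}{2M^2}f_{1T}^\perp,\quad& xh&=x(\tilde h+\hat h)-\frac{p_T^2}{M^2}h_1^\perp .
\end{aligned}
\tag{26}
$$

These equations determine all eight interaction-independent T-odd TMDs. Because $d_1=u_0-u_1$, the scalar $f_T^\perp$ and the axial-vector $f_T$ vanish at every order. This extends the one-gluon results of Refs. [6,10].

Equations (26) are the QCD relations of Ref. [1] with each $\tilde F$ replaced by $\tilde F+\hat F$. If the vertex is viewed as a model of the binding gluon field, $\tilde F+\hat F$ is the natural estimate of the QCD function. That reading is an interpretation, and Eq. (26) does not depend on it. At $\eta=0$ the hatted functions reduce to the known T-even twist-3 terms of an off-shell quark in the spectator model [16].

No choice of form factor removes the hatted terms. Any three complex numbers satisfy $v\,\mathrm{Im}(u_0^*u_1)=u_1\mathrm{Im}(u_0^*v)-u_0\mathrm{Im}(u_1^*v)$, so

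$$
v\,s=2M\mu\,(u_1I_0-u_0I_1).
\tag{27}
$$

Suppose that, at a given $x$, the relations for $h$ and $g^\perp$ held for all $p_T$ without the hatted terms. Then $I_0=I_1=0$ by Eq. (24) or (25), and hence $vs=0$. The function $v$ is not identically zero, because $\mathcal E$ is unitary. It is analytic in $\vec p$, because its Fourier transform is integrable and decays exponentially. Its zeros in $p_T$ are therefore isolated, and continuity gives $s\equiv0$.

So the unmodified EOM relations are incompatible with a nonzero Sivers function, for every form factor in our class and every coupling. Further rescatterings do not cure the mismatch found in Ref. [6].

For the dipole, in the phase convention of Eq. (19),

$$
v=(\Lambda^2-m^2)u_0-\frac{yC}{L}H_{111}.
\tag{28}
$$

For the vertex of remark (iv), $v=\lambda_0\Gamma(1+\nu)^2(4/L)^\nu+o(1)$. The quark-quark TMDs therefore also stay bounded in the point-like limit.

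As a check we expand the dipole results. Euler's transformation shows that, up to $O(\nu^2)$,

$$
(H_{111},H_{211},H_{222})=\frac{\Gamma(1+\nu)^2}{(1+z)^{2+2\nu}}\,\big(1+z,\;1+\nu(1-z),\;1+2\nu\big).
$$

Hence $s=2M\mu B$, $I_0=yB(L-p_T^2)$ and $I_1=yB(L+L_m)$ at first order. The hatted terms are thus of the same order as the terms with a tilde. For the scalar diquark, Eq. (26) becomes

$$
\begin{aligned}
h=f_T=-e_L&=-yB\mu(L-p_T^2)/M,\qquad f_T^\perp=0,\\
g^\perp=e_T^\perp&=-yB\big[L+m_s^2-(1-x)^2M^2\big],\\
f_L^\perp=e_T&=yB\big[L+m_s^2-(1-x)\big((1+x)M^2+2mM\big)\big].
\end{aligned}
\tag{29}
$$

Seven of these agree with the direct calculation of Ref. [6], once the misprint in $g^\perp$ and $e_T^\perp$ noted in Ref. [9] is corrected. The printed $e_T$ differs by a term $2x(1-x)M^2$ in its numerator. By the symmetry argument of remark (ii), it must equal $f_L^\perp$.

For the axial-vector diquark we obtain

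$$
g^\perp=y^2B\Big[(1-x)\mu^2+(1-x)^2M^2-m_s^2+xL-xL\frac{1+z}{z}\ln(1+z)\Big],
\tag{30}
$$

which reproduces Ref. [9], including the logarithm.

Finally we integrate over $\vec p$. The matrices $\mathsf A_0$, $\mathsf R_0$ and $\lambda\mathsf V$ are square integrable. By unitarity of $\mathcal E$, the integrals of $\mathsf A^\dagger\Sigma\mathsf R$ and $\mathsf A^\dagger\Sigma\,v\mathsf V$ equal their values at $\eta=0$, where all T-odd functions vanish. Therefore

$$
\int d^2p\;(h,\,e_L,\,f_T)=\int d^2p\;(\hat h,\,\hat e_L,\,\hat f_T)=0
\tag{31}
$$

to all orders. The first set is the time-reversal constraint of Ref. [1]. Equation (26) now gives

$$
\int d^2p\;x\tilde f_T=f_{1T}^{\perp(1)},\qquad \int d^2p\;x\tilde h=2h_1^{\perp(1)},\qquad \int d^2p\;\tilde e_L=0,
\tag{32}
$$

where the superscript denotes the moment with weight $p_T^2/2M^2$. The first equality is the relation between the Efremov-Teryaev-Qiu-Sterman and Sivers functions [2]. The vertex term integrates to zero, which explains why this relation holds in the diquark model [6,19] although the unintegrated ones fail.

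Parseval's identity applied to $u_0^*d_0$ fixes the moment. For the scalar diquark,

$$
f_{1T}^{\perp(1)}=-\frac{\mathcal N\mu}{M}(2\pi)^3\eta\int_0^\infty db\,\phi\,\phi'=\frac{\eta\,y\,\mu\,\phi(0)^2}{4M}.
\tag{33}
$$

This is exactly linear in $\eta$, as expected from the impulse picture of Ref. [13]. Multiple rescattering reshapes the distributions in $p_T$ and leaves the integrals (32) at their one-gluon values. Equation (33) also shows that the Sivers function is nonzero whenever $\eta\,\phi(0)\neq0$. This includes the dipole, for which $\phi(0)=C/(4\pi L)$.

## 4. Summary

We have obtained the eight T-odd quark-gluon-quark TMDs and their eight quark-quark partners, for scalar and axial-vector diquarks, to all orders in gluonic-pole rescattering. For the dipole form factor they are bilinear in a few hypergeometric functions, and their first-order limit corrects several earlier expressions.

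The EOM relations hold exactly once the rescattered vertex term is included, and they cannot hold without it unless the Sivers function vanishes. The time-reversal sum rules and the Sivers moment relation hold at every order. The divergences of the point-like vertex sum to a bounded phase.

These results are exact for the Abelian rescattering series with a single spectator. They do not include radiative corrections, TMD evolution or gluon self-interactions.
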